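\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{knowntheorem}{Theorem}
\renewcommand{\theknowntheorem}{\Alph{knowntheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\eu}{\mathrm e}
\newcommand{\us}{\underline\sigma}
\newcommand{\os}{\overline\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of Melnikov chaos in the future\\ for smooth and piecewise-smooth planar systems}
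\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a piecewise-smooth planar system have a loop homoclinic to a saddle on the discontinuity curve, with no sliding nearby, and add a non-autonomous perturbation of size $\ep$. Calamai, Franca and Posp\'\i\v sil proved that, if the Melnikov function keeps changing sign, then every sequence of two symbols is realized in forward time by a trajectory starting in a tiny arc of a transversal, and likewise in backward time.

We give a short, self-contained proof, with the same regularity, time gaps and error bounds. We construct half-loops of prescribed duration, each of which solves a smooth equation, and join all of them by one application of the Poincar\'e--Miranda theorem. No return map is constructed or iterated.
\end{abstract}

\noindent{\bf Keywords:} Melnikov theory, piecewise-smooth systems, homoclinic loop, Lin's method, Poincar\'e--Miranda theorem.

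\noindent{\bf 2020 AMS Subject Classification:} 34A36, 34C28, 34C37, 37C60.

\section{Introduction}

This note concerns chaotic trajectories near a perturbed homoclinic loop. The model case is the smooth planar system
\begin{equation}\tag{S}\label{S}
\dot x=f(x)+\ep g(t,x,\ep),
\end{equation}
which for $\ep=0$ has a trajectory $\ga(t)$ homoclinic to a saddle at the origin. Suppose that $g$ is periodic in $t$ and that the Melnikov function $\MM$ has a simple zero. Then, for small $\ep>0$, one may decide freely in each of a sequence of long time intervals whether a solution follows $\ga$ or waits near the origin. This goes back to Melnikov \cite{Me}, Chow, Hale and Mallet-Paret \cite{CHM} and Palmer \cite{Pa}. Battelli and Fe\v ckan used degree theory to allow degenerate zeros \cite{BF02}, and later treated discontinuous systems whose saddle is off the discontinuity set \cite{BF11}. The recent homoclinic theorems of Buzzi, Santana and Silva \cite{BSS} also keep the saddle off that set.

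We work with
\begin{equation}\tag{PS}\label{PS}
\dot x=f^\pm(x)+\ep g(t,x,\ep),\qquad x\in\Om^\pm=\{x\in\Om\mid \pm G(x)>0\},
\end{equation}
when the saddle lies on the curve $\Om^0=\{G=0\}$. Here sliding near the saddle can destroy chaos \cite{FP}. In the absence of sliding, Calamai, Franca and Posp\'\i\v sil \cite{CFP} constructed trajectories that are chaotic in the future, or in the past, assuming only recurrent sign changes of $\MM$. They obtained chaos on the whole line in \cite{CFP2}. Their proof starts from the analysis of a return map in the 67-page paper \cite{CFP0} and iterates this map on nested intervals, in two different settings. We know of no other proof.

We reprove the main results of \cite{CFP}, namely Theorems 3.5--3.7 there, using no result from \cite{CFP,CFP0,CFP2}. Three points make the proof short.
\begin{description}
\item[1] The unknowns are the times at which the trajectory meets $\Om^0$. Between two of them the equation is smooth, and the connecting arc is given by a contraction.
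\item[2] All the exponential estimates follow from the invariance of one pair of cones.
\item[3] Each junction gives one scalar equation, which changes sign when one unknown runs through its range. Hence all the equations can be solved at once, and the various hypotheses on the zeros of $\MM$ need no separate constructions.
\end{description}

The tools are classical. Prescribing the passage time near a saddle is Shilnikov's idea \cite{Sh}. Reducing the problem to jump conditions between such arcs is Lin's method \cite{Lin}, and a gluing scheme for discontinuous systems is in \cite{BF11}. Topological degree has replaced transversality in many constructions of this kind, e.g.\ \cite{BF02,PT}. For invariant cones see \cite{Mo}. What is specific to this note is to cut the trajectory on $\Om^0$ near the saddle as well, and to settle that junction too by a sign condition.

Section \ref{s2} contains the hypotheses and Section \ref{s3} the statements. The half-loops are built in Section \ref{s4} and joined in Section \ref{s5}. Section \ref{s6} deduces the semi-conjugacy with the shift.

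\section{Preliminaries and notation}\label{s2}

Let $\Om\subset\R^2$ be open and $r>1$, and put $q=\min\{r,2\}$. The functions $G$, $f^\pm$ and $g$ are $C^r$ on $\Om$, $\Om^\pm\cup\Om^0$ and $\R\times\Om\times\R$, with bounded derivatives (in the H\"older sense if $r\notin\Z$). Zero is a regular value of $G$. We extend $f^\pm$ across $\Om^0$ as $C^r$ maps and call (PS$\pm$) the two resulting smooth systems.

A solution of \eqref{PS} is a continuous function which solves (PS$\pm$) while in $\Om^\pm$ and does not slide along $\Om^0$. The solution with value $\xi$ at time $\tau$ is $x(t,\tau;\xi)$. Our solutions meet $\Om^0$ only where both fields cross it in the same direction. They are therefore determined by their initial data and depend continuously on them.

A star denotes transposition, $\|\cdot\|$ is the Euclidean norm, and $a\wedge b=a_1b_2-a_2b_1$. The following hypotheses, taken from \cite{CFP}, are in force throughout.
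\begin{description}
\item[F0] $0\in\Om^0$, $f^\pm(0)=0$, and $f^\pm_x(0)$ has eigenvalues $\la_s^\pm<0<\la_u^\pm$, with unit eigenvectors $v_s^\pm$, $v_u^\pm$.
\item[F1] $\pm\nabla G(0)^*v_s^\pm>0$ and $\pm\nabla G(0)^*v_u^\pm>0$.
\item[F2] The union of the half-lines spanned by $v_u^+$ and $v_u^-$ separates $v_s^+$ from $v_s^-$.
\item[K] For $\ep=0$ there is a solution $\ga$ homoclinic to $0$, with $\ga(t)\in\Om^\pm$ for $\pm t>0$ and $\nabla G(\ga(0))^*f^\pm(\ga(0))>0$.
\item[G] $g(t,0,\ep)=0$ for all $t\in\R$ and $\ep\ge0$.
\end{description}
Let $\Gamma=\ga(\R)\cup\{0\}$. Near the origin, $v_u^+$ and $v_s^-$ point either both to the outside of $\Gamma$ (\emph{Scenario 1}) or both to the inside (\emph{Scenario 2}), as the next remark shows.

\begin{remark}\label{ray}
By {\bf F1}, the tangent to $\Om^0$ at $0$ has one half-line $R^+$ in the cone generated by $v_s^+,-v_u^+$, and one half-line $R^-$ in the cone generated by $v_u^-,-v_s^-$. In the two half-planes bounded by this tangent, the directions come in the orders
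\[
R^+,\ v_s^+,\ v_u^+,\ -R^+\qquad\text{and}\qquad R^-,\ v_u^-,\ v_s^-,\ -R^-.
\]
So {\bf F2} says exactly that $R^+=R^-=:R$.

Fix an arc $L\subset\Om^0\setminus\{0\}$ leaving the origin in the direction $R$, so short that $\|\cdot\|$ is injective on it and $\ga(0)\notin\overline L$. The corner of $\Gamma$ at $0$ has sides $v_s^+$ and $v_u^-$ (see \eqref{asym}), and these separate $R$ from $v_u^+,v_s^-$. Thus $L$ is inside $\Gamma$ in Scenario 1 and outside in Scenario 2.
\end{remark}

For small $\ep$, follow the stable leaf of (PS$+$) at time $t$ from the origin into $\Om^+$, until it first returns to $\Om^0$. Call this arc $\tilde W^s(t)$ and its endpoint $P_s(t)$. The unstable leaf of (PS$-$) gives $\tilde W^u(t)$ and $P_u(t)$ in the same way. Let $\tilde V(t)$ be the compact region bounded by these two arcs and the short arc of $\Om^0$ from $P_u(t)$ to $P_s(t)$.

\section{Statement of the main results}\label{s3}

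Write
\[
\la_+=|\la_s^+|,\quad \mu_+=\la_u^+,\qquad \la_-=\la_u^-,\quad \mu_-=|\la_s^-|,\qquad \sigma_\pm=\frac{\la_\pm}{\la_\pm+\mu_\pm}.
\]
Let $\us$ and $\os$ be the smaller and the larger of $\sigma_\pm$. For $\nu\ge1$ set
\begin{equation}\label{H}
\kappa=\frac1{\la_+}+\frac1{\la_-},\qquad K_0=\frac{3\kappa\os}{2\us},\qquad H=K_0(1+\nu)|\ln\ep|.
\end{equation}
The constants $\us$ and $K_0$ are those of \cite{CFP}, where $\kappa\os$ is called $\overline\Sigma$. The Melnikov function is $\MM=\MM^-+\MM^+$, where
\[
\MM^\pm(s)=c_\perp^\pm\int_{\{\pm t\ge0\}}\eu^{-\int_0^t\tr f_x^\pm(\ga(\vartheta))\,d\vartheta}\,f^\pm(\ga(t))\wedge g(s+t,\ga(t),0)\,dt
\]
and $c_\perp^\pm=\|\nabla G(\ga(0))\|/\big(\nabla G(\ga(0))^*f^\pm(\ga(0))\big)$.

For $c>0$, a \emph{$c$-window} is a compact interval at whose endpoints $\MM$ has opposite signs and modulus at least $c$. Let $\EE^\pm$ be the space of sequences $e=(e_j)$, $\pm j\ge1$, with values in $\{0,1\}$.

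\begin{theorem}\label{future}
Assume {\bf F0}, {\bf F1}, {\bf F2}, {\bf K}, {\bf G} and $r>1$, and let $c>0$. There are $\ep_0,c^*>0$, depending only on the system and on $c$, with the following property. Let $0<\ep\le\ep_0$, $\nu\ge1$ and $\tau\in\R$, and let times $T_j$ and $c$-windows $I_j$ satisfy
\begin{equation}\label{gap}
T_1\ge\tau+H,\qquad T_{2j}\in I_j\subset[T_{2j-1}+H,\,T_{2j+1}-H]\quad(j\ge1).
\end{equation}
Then for each $e\in\EE^+$ there is a non-empty compact set $X^+(e)\subset\Om^0$ such that, for $\xi\in X^+(e)$, the solution $x(t)=x(t,\tau;\xi)$ exists for $t\ge\tau$ and has the following properties.
\begin{description}
\item[(i)] $\|x(t)-\ga(t-\tau)\|\le c^*\ep$ on $[\tau,T_1]$. On $[T_{2j-1},T_{2j+1}]$,
\begin{align*}
\|x(t)\|&\le c^*\ep&&\text{if }e_j=0,\\
\|x(t)-\ga(t-T_{2j}-\alpha_j)\|&\le c^*\ep&&\text{if }e_j=1,
\end{align*}
where $T_{2j}+\alpha_j\in I_j$ and $|\MM(T_{2j}+\alpha_j)|\le c^*\ep^{q-1}$.
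\item[(ii)] For all $t\ge\tau$, $x(t)\in\tilde V(t)$ in Scenario 1, and $x(t)\notin\operatorname{int}\tilde V(t)$ in Scenario 2.
\item[(iii)] $\|x(T_j)\|\le\ep^{1+\nu}$ for every odd $j$.
\end{description}
Moreover, $\aleph^+=\bigcup_eX^+(e)$ is compact and $\diam\aleph^+\le\ep^{(1+\nu)/\us}$. The null sequence gives $X^+(0)=\{P_s(\tau)\}$, and the rest of $\aleph^+$ lies on one side of this point in $\Om^0$.
\end{theorem}

\begin{theorem}\label{past}
Theorem \ref{future} also holds for $t\le\tau$, with indices $j\le-1$, $e\in\EE^-$ and $T_{-1}\le\tau-H$, and with $[T_{-1},\tau]$ and $P_u(\tau)$ in place of $[\tau,T_1]$ and $P_s(\tau)$.
\end{theorem}

The shifts $\alpha_j$ may depend on $\xi$. To have a single sequence $(\alpha_j)$ for each $e$, as in the wording of \cite{CFP}, keep only one point of $X^+(e)$. For $e_j=0$ we put $\alpha_j=0$.

We now specialize to the settings of \cite{CFP}, where the following is assumed.
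\begin{description}
\item[P1] There are $\bar c>0$ and $(b_i)_{i\in\Z}$, with $b_{i+1}-b_i\ge1/10$, such that $\MM(b_{2i})<-\bar c$ and $\MM(b_{2i+1})>\bar c$.
\end{description}

\begin{cor}\label{cases}
Assume also {\bf P1}. Let $\tau\in[b_0,b_1]$, $T_1>b_1+H$ and $\MM(T_{2j})=0$ for $j\ge1$. In cases {\bf a)--c)} suppose that $T_{j+1}-T_j>\Lambda^1+H$ for a fixed $\Lambda^1>0$. Then, for small $\ep$, the conclusions of Theorem \ref{future} hold in each case below, for suitable windows, with the stated bound.
\begin{description}
\item[a)] If $r\ge2$ and $|\MM'(T_{2j})|>C>0$ for all $j$, then $|\alpha_j|\le c_\alpha\ep$.
\item[b)] If the hypothesis of {\bf c)} holds and $|\MM(T_{2j}+h)|\ge\omega_M(|h|)$ on the $j$-th window, with $\omega_M$ continuous, strictly increasing and $\omega_M(0)=0$, then $|\alpha_j|\le\omega_\alpha(\ep):=\omega_M^{-1}(c^*\ep^{q-1})$.
\item[c)] If, for a fixed $c>0$, each $T_{2j}$ lies in a $c$-window of length at most $\Lambda^1$, then $|\alpha_j|\le\Lambda^1$.
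\item[d)] If $b_{n_j}<T_j<b_{n_j+1}$, $B_j=b_{n_j+1}-b_{n_j}$ and $T_{j+1}-T_j>\max\{B_j,B_{j+1}\}+H$, then $|\alpha_j|\le B_{2j}$.
\end{description}
The threshold $\ep_0$, the constants $c^*,c_\alpha$ and the function $\omega_\alpha$ do not depend on $\ep$, $\nu$, $\tau$, $(T_j)$ or $e$. The same holds in backward time, with $T_{-1}<b_0-H$.
\end{cor}

Cases {\bf a)--c)} contain Theorems 3.5 and 3.6 of \cite{CFP}, and case {\bf d)} contains Theorem 3.7. That paper carries out the argument in Scenario 1.

\begin{remark}
Only the values of $G$ near $\Gamma$ matter. For the smooth system \eqref{S} we may therefore let $\Om^0$ consist of a piece of any $C^r$ curve $\Xi$ transversal to $\Gamma\setminus\{0\}$, and of a segment through $0$ bisecting the corner of $\Gamma$. Then {\bf F1} and {\bf F2} hold, and $\aleph^+\subset\Xi$.
\end{remark}

\section{Construction of the half-loops}\label{s4}

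From now on $\ep>0$ is small. The symbols $O(\cdot)$ and $o(1)$ refer to $\ep\to0$ and are uniform in all the other variables. Let $\psi$ be the unit tangent to $\Om^0$ at $\ga(0)$ obtained by turning $\nabla G(\ga(0))$ counterclockwise through a right angle.

\begin{proposition}\label{half}
For $s\in\R$ and $\ell\in[\,|\ln\ep|/\la_\pm,\infty]$, system {\rm(PS$\pm$)} has a solution $x^\pm_{s,\ell}$, defined at the times $s\pm t$ with $0\le t\le\ell$, $t<\infty$. It depends continuously on $(s,\ell)$, also at $\ell=\infty$, and has the following properties.
\begin{enumerate}
\item $x^\pm_{s,\ell}(s\pm t)=\ga(\pm t)+O(\ep)$. If $t\ge|\ln\ep|/(2\la_\pm)$, then
\[
\|x^\pm_{s,\ell}(s\pm t)\|=\eu^{-(\la_\pm+o(1))t}.
\]
\item It lies in $\Om^\pm$ for $0<t<\ell$. The point $P^\pm(s,\ell):=x^\pm_{s,\ell}(s)$ is in $\Om^0$. For finite $\ell$, the point $Q^\pm(s,\ell):=x^\pm_{s,\ell}(s\pm\ell)$ is in $L$. The derivative of $G$ along the solution is positive at $P^\pm$ and negative at $Q^\pm$.
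\item For finite $\ell$ the points $P^\pm(s,\ell)$ lie on one side of $P^\pm(s,\infty)$, and
\[
\|P^\pm(s,\ell)-P^\pm(s,\infty)\|\le\eu^{-(\la_\pm+\mu_\pm-o(1))\ell}.
\]
\item $\psi^*\big(P^\pm(s,\infty)-\ga(0)\big)=\mp\ep\MM^\pm(s)+O(\ep^q)$.
\end{enumerate}
\end{proposition}

We call $x^\pm_{s,\ell}$ a \emph{half-loop based at $s$}. The substitution
\begin{equation}\label{rev}
x(t)\mapsto x(-t),\quad G\mapsto-G,\quad f^\pm\mapsto-f^\mp,\quad g(t,x,\ep)\mapsto-g(-t,x,\ep)
\end{equation}
preserves the hypotheses, the arc $L$ and the scenario (see Remark \ref{ray}). It exchanges the rates with indices $+$ and $-$, and changes $\psi$ into $-\psi$ and $\MM^\pm(s)$ into $\MM^\mp(-s)$. So it suffices to prove the proposition for the sign $+$.

Write $\la=\la_+$, $\mu=\mu_+$, $D=\operatorname{diag}(-\la,\mu)$ and $|w|=\max\{|w_1|,|w_2|\}$. We use the following standard cone property.

\begin{lemma}\label{cone}
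Let $w\not\equiv0$ be $C^1$ on an interval, with $|\dot w-Dw|\le\eta|w|$ and $\eta<\min\{\la,\mu\}$. Then $w$ never vanishes, and:
\begin{description}
\item[a)] if $|w_1|\le|w_2|$ at some time, then this inequality and $|\dot w_2/w_2-\mu|\le\eta$ hold at all later times;
\item[b)] if $|w_2|\le|w_1|$ at some time, then this inequality and $|\dot w_1/w_1+\la|\le\eta$ hold at all earlier times.
\end{description}
\end{lemma}

\begin{proof}
By Gronwall's inequality $w$ has no zero. The bound on $\dot w_i/w_i$ is immediate wherever $|w_i|=|w|$. In particular, $|w_2|-|w_1|$ has positive derivative at each of its zeros.
\end{proof}

We also need Levinson's theorem, in the following form \cite[Chapter 3, Theorem 8.1]{CL}.

\begin{knowntheorem}\label{lev}
Let $A(t)$ be a continuous matrix with $\int_0^\infty\|A(t)-A_\infty\|\,dt<\infty$, where $A_\infty$ has distinct real eigenvalues. If $A_\infty v=av$, then $\dot y=A(t)y$ has a solution with $\eu^{-at}y(t)\to v$ as $t\to+\infty$.
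\end{knowntheorem}

\begin{proof}[Proof of Proposition \ref{half}]
\emph{Step 1: a moving frame.} Since the origin is hyperbolic, $\ga$ decays exponentially. Since $f_x^+$ is H\"older continuous, Theorem \ref{lev} applies to $A(t)=f_x^+(\ga(t))$. It gives solutions $y_1,y_2$ such that the matrix
\[
U(t)=\big(\eu^{\la t}y_1(t),\ \eu^{-\mu t}y_2(t)\big)
\]
tends to a matrix $U_\infty$ whose columns are positive multiples of $v_s^+$ and $-v_u^+$. Both $U$ and $U^{-1}$ are bounded on $[0,\infty)$. By {\bf F1} we can scale $y_1,y_2$ so that $\nabla G(0)^*U_\infty=(\frac12,-1)$.

The bounded solution $\dot\ga$ is a non-zero multiple of $y_1$. Integrating, we get
\begin{equation}\label{asym}
\lim_{t\to+\infty}\eu^{\la t}U(t)^{-1}\ga(t)=(k_1,0)^*,
\end{equation}
and $k_1>0$ because $\ga(t)\in\Om^+$. By {\bf K}, $y_1(0)$ is transversal to $\Om^0$. Adding a multiple of $y_1$ to $y_2$, which does not change $U_\infty$, we arrange that $y_2(0)=\beta\psi$ with $\beta\ne0$. Then $\nabla G(\ga(0))^*U(0)=(k,0)$ with $k\ne0$.

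Put $x(s+t)=\ga(t)+U(t)z(t)$. Since $\dot U=AU-UD$, system (PS$+$) becomes
\begin{equation}\label{z}
\dot z=Dz+N(t,z),
\end{equation}
where
\[
N=U^{-1}\big[f^+(\ga+Uz)-f^+(\ga)-AUz+\ep g(s+t,\ga+Uz,\ep)\big].
\]
We consider only $|z|\le\ep^{1/3}$. There $N_z=o(1)$, so Lemma \ref{cone} applies, with $\eta=o(1)$, to the difference of two solutions. Set $t_\ep=|\ln\ep|/(2\la)$ and $\GG(t,z)=G(\ga(t)+U(t)z)$. Then
\begin{equation}\label{Gz}
\GG_z(0,z)=(k,0)+o(1),\qquad \GG_z(t,z)=(\tfrac12,-1)+o(1)\quad\text{for }t\ge t_\ep.
\end{equation}

\emph{Step 2: existence.} We solve \eqref{z} on $[0,\ell]$ with $\GG(0,z(0))=0$ and $\GG(\ell,z(\ell))=0$. The solutions are the fixed points of
\begin{align*}
(\mathcal Fz)_1(t)&=\eu^{-\la t}\big[z_1(0)-k^{-1}\GG(0,z(0))\big]+\int_0^t\eu^{-\la(t-\vartheta)}N_1(\vartheta,z(\vartheta))\,d\vartheta,\\
(\mathcal Fz)_2(t)&=\eu^{-\mu(\ell-t)}\big[z_2(\ell)+\GG(\ell,z(\ell))\big]-\int_t^\ell\eu^{-\mu(\vartheta-t)}N_2(\vartheta,z(\vartheta))\,d\vartheta.
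\end{align*}
For $\ell=\infty$ we omit the condition at $\ell$ and the second bracket.

By \eqref{Gz}, $\mathcal F$ has Lipschitz constant at most $\frac12+o(1)$ on the ball $\sup|z|\le\ep^{1/3}$ of continuous functions. Also $\mathcal F0=O(\ep)$, because $N(t,0)=O(\ep)$ and $\GG(\ell,0)=O(\eu^{-\la\ell})=O(\ep)$. So $\mathcal F$ has a unique fixed point $z_{s,\ell}$ in the ball, and $z_{s,\ell}=O(\ep)$. This defines $x^+_{s,\ell}$ and proves the first claim of 1.

If $(s_n,\ell_n)\to(s,\ell)$, every limit point of $z_{s_n,\ell_n}(0)$ is the initial value of a solution of the limit problem, by continuous dependence for (PS$+$). Uniqueness then gives continuity in $(s,\ell)$.

\emph{Step 3: position.} Write $x=x^+_{s,\ell}(s+t)$. By {\bf K}, $G(x)$ has positive derivative on a fixed interval $[0,t_0]$. On $[t_0,t_\ep]$, \eqref{asym} bounds $G(\ga(t))$ below by a positive multiple of $\sqrt\ep$, while $x-\ga(t)=O(\ep)$. Hence $G(x)>0$ on $(0,t_\ep]$.

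For $t\ge t_\ep$ put $u=U^{-1}x$. By {\bf G}, the origin gives the solution $-U^{-1}\ga=O(\sqrt\ep)$ of \eqref{z}, and $u$ is the difference between $z_{s,\ell}$ and this solution. So Lemma \ref{cone} applies to $u$. Linearizing at the origin, we have
\begin{equation}\label{Gu}
G(x)=\tfrac12u_1-u_2+o(1)|u|,\qquad \tfrac d{dt}G(x)=-\tfrac\la2u_1-\mu u_2+o(1)|u|.
\end{equation}

Let $\ell$ be finite. At $t=\ell$ we have $G(x)=0$, hence $|u_2|\le|u_1|$. By \eqref{asym}, $u_1(t_\ep)=(k_1+o(1))\eu^{-\la t_\ep}$. Lemma \ref{cone} b) therefore gives
\begin{equation}\label{decay}
|u_2(t)|\le u_1(t)=\eu^{-(\la+o(1))t}\qquad(t_\ep\le t\le\ell),
\end{equation}
which is the second claim of 1. At any zero of $G(x)$ in $[t_\ep,\ell]$, \eqref{Gu} gives $u_2=(\frac12+o(1))u_1$, and then $\frac d{dt}G(x)<0$. So $t=\ell$ is the only zero. There
\[
x=u_1\big(U_\infty(1,\tfrac12)^*+o(1)\big),
\]
and $U_\infty(1,\frac12)^*$ spans the half-line $R$. Thus $Q^+(s,\ell)\in L$.

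Letting $\ell\to\infty$, we see that $x^+_{s,\infty}$ satisfies \eqref{decay} and $G(x)\ge0$. A zero of $G(x)$ with $t\ge t_\ep$ would again have negative derivative, so there is none. This proves 1 and 2.

\emph{Step 4: displacement.} Let $\ell<\infty$ and $w=z_{s,\ell}-z_{s,\infty}$. Both solutions start on $\Om^0$, so $|w_1(0)|\le|w_2(0)|$ by \eqref{Gz}. At $t=\ell$ the first is on $\Om^0$ and the second is in $\Om^+$, so
\[
\tfrac12w_1(\ell)-w_2(\ell)+o(1)|w(\ell)|<0.
\]
By Lemma \ref{cone} a), $|w_1|\le|w_2|$ on $[0,\ell]$. Hence $w_2(\ell)>0$, and
\[
0<w_2(0)\le\eu^{-(\mu-o(1))\ell}w_2(\ell)\le\eu^{-(\la+\mu-o(1))\ell},
\]
where the last inequality is \eqref{decay} for the two solutions. As $z_2$ is a coordinate on $\Om^0$ near $\ga(0)$, this proves 3.

\emph{Step 5: the Melnikov function.} Let $z=z_{s,\infty}$. Since $z=O(\ep)$, the boundary condition gives $z_1(0)=O(\ep^q)$, and
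\[
N(t,z(t))=\ep U^{-1}g(s+t,\ga(t),0)+O(\ep^q).
\]
We have $f^+(\ga(0))\wedge\psi=1/c_\perp^+$. So, for any vector $v$, the formulas of Cramer and Liouville give
\begin{equation}\label{kernel}
\beta\eu^{-\mu t}(U^{-1}v)_2=\beta\,\frac{\dot\ga\wedge v}{\dot\ga\wedge y_2}=c_\perp^+\,\eu^{-\int_0^t\tr A}f^+(\ga(t))\wedge v.
\end{equation}
Since $z_2(0)=-\int_0^\infty\eu^{-\mu t}N_2\,dt$, we conclude that
\[
\psi^*\big(P^+(s,\infty)-\ga(0)\big)=\beta z_2(0)+O(\ep^q)=-\ep\MM^+(s)+O(\ep^q).\qedhere
\]
\end{proof}

The infinite half-loops sweep out the leaves:
\begin{equation}\label{leaves}
\begin{aligned}
\tilde W^s(t)&=\{x^+_{t-\vartheta,\infty}(t)\mid\vartheta\ge0\}\cup\{0\},& P_s(t)&=P^+(t,\infty),\\
\tilde W^u(t)&=\{x^-_{t-\vartheta,\infty}(t)\mid\vartheta\le0\}\cup\{0\},& P_u(t)&=P^-(t,\infty).
\end{aligned}
\end{equation}
Indeed, by properties 1 and 2 and uniqueness for (PS$+$), the first set is a simple arc joining $0$ to $P^+(t,\infty)$ through $\Om^+$. Its points tend to $0$ uniformly under the flow. The flow thus takes it in finite time into the local stable leaf, which is an embedded arc, so it is a subarc of the stable leaf. The second line follows by \eqref{rev}.

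\section{Proof of the main results}\label{s5}

We choose a crossing time in each window selected by $e$, and fill each interval between consecutive crossing times with two half-loops. The jump near the origin is removed by moving the instant at which the two half-loops meet. The jump near $\ga(0)$ is removed by moving the crossing time. The tool is the Poincar\'e--Miranda theorem \cite{Mi}.

\begin{knowntheorem}\label{PM}
Let $F_1,\dots,F_n$ be continuous real functions on $\prod_{i=1}^n[a_i,a_i']$. Suppose that each $F_i$ is non-negative on one of the faces $x_i=a_i$, $x_i=a_i'$ and non-positive on the other. Then the $F_i$ have a common zero.
\end{knowntheorem}

The same is true for a countable product. Indeed, after freezing the remaining variables, any finitely many $F_i$ have a common zero, and the product is compact.

\subsection{Forward time}\label{fwd}

\begin{proof}[Proof of Theorem \ref{future}]
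Let $S=\{j\ge1\mid e_j=1\}$ and $s_0=\tau$. The unknowns are
\[
(s_j,\theta_j)\in I_j\times[\tfrac12,2],\qquad j\in S.
\]
Let $j\in S$ and let $i$ be its predecessor in $S\cup\{0\}$. Define $\ell_i^+$ and $\ell_j^-$ by
\[
\ell_i^++\ell_j^-=s_j-s_i,\qquad \la_+\ell_i^+=\theta_j\,\la_-\ell_j^-.
\]
If $S\cup\{0\}$ has a largest element $i$, put $\ell_i^+=\infty$. By \eqref{gap}, $s_j-s_i\ge2H$. The numbers $\la_+\ell_i^+$ and $\la_-\ell_j^-$ differ by a factor of at most $2$, so both are at least
\begin{equation}\label{long}
\frac{s_j-s_i}{2\kappa}\ge\frac H\kappa=\frac{3\os}{2\us}(1+\nu)|\ln\ep|.
\end{equation}
Hence Proposition \ref{half} applies to all these lengths. Since $\la_\pm+\mu_\pm\ge\la_\pm/\os$, property 3 gives
\begin{equation}\label{close}
\|P^\pm(s_j,\ell_j^\pm)-P^\pm(s_j,\infty)\|\le\tfrac12\ep^{(1+\nu)/\us}\le\ep^2,
\end{equation}
also for $j=0$ with the sign $+$.

\emph{Matching.} For $j\in S$ consider the two jumps
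\begin{align}
\Phi_j&:=\ln\frac{\|Q^+(s_i,\ell_i^+)\|}{\|Q^-(s_j,\ell_j^-)\|}=\big(1-\theta_j+o(1)\big)\la_-\ell_j^-,\label{Phi}\\
\Delta_j&:=\psi^*\big(P^-(s_j,\ell_j^-)-P^+(s_j,\ell_j^+)\big)=\ep\MM(s_j)+O(\ep^q).\label{Delta}
\end{align}
The first expansion is property 1, and the second follows from property 4 and \eqref{close}. Both jumps are continuous functions of the unknowns. Whatever the other unknowns are, $\Phi_j$ is positive for $\theta_j=\frac12$ and negative for $\theta_j=2$. Likewise $\Delta_j$ has opposite signs when $s_j$ is at the two ends of $I_j$, provided $\ep_0$ is small in terms of $c$. By Theorem \ref{PM}, all the $\Phi_j$ and $\Delta_j$ have a common zero.

The norm is injective on $L$, and $x\mapsto\psi^*x$ is injective on $\Om^0$ near $\ga(0)$. So at a common zero the half-loops $x^\pm_{s_j,\ell_j^\pm}$ fit together. By property 2 they form a solution $x(t)$ of \eqref{PS} on $[\tau,\infty)$, and at each junction both fields cross $\Om^0$ in the same direction. Let $X^+(e)$ be the set of initial points $P^+(\tau,\ell_0^+)$ given by all the common zeros.

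\emph{Proof of (i) and (iii).} Put $\alpha_j=s_j-T_{2j}$ for $j\in S$. The bound on $\MM(s_j)$ follows from \eqref{Delta}. By \eqref{asym} and \eqref{rev}, $\ga(\pm t)=O(\ep)$ for $t\ge|\ln\ep|/\la_\pm$. This applies whenever $t$ is at least $H$ or at least one of the lengths $\ell_j^\pm$.

Let $t\in[T_{2n-1},T_{2n+1}]$, or $t\in[\tau,T_1]$ if $n=0$. The time $t$ is covered by a half-loop based at some $s_j$, so $x(t)=\ga(t-s_j)+O(\ep)$. If $j=n$, we are done. Otherwise $|t-s_j|\ge H$ by \eqref{gap}, so $x(t)=O(\ep)$, which settles the case $e_n=0$. If $n\in S\cup\{0\}$ and $j\ne n$, then $t-s_n\ge\ell_n^+$ or $s_n-t\ge\ell_n^-$. Hence $\ga(t-s_n)=O(\ep)$ as well, and (i) follows.

For odd $n$, the time $T_n$ is at distance at least $H$ from every $s_j$. Since $\la_\pm H\ge\frac32(1+\nu)|\ln\ep|$, property 1 gives (iii).

\emph{Proof of (ii).} By \eqref{leaves} and property 1, the closed curve $\partial\tilde V(t)$ moves continuously with $t$, and can be deformed into $\Gamma$ by moving its points by $O(\ep)$. So it has the same winding number as $\Gamma$ about a fixed point of $L$. It does not meet the connected set $L$. By Remark \ref{ray}, $L$ is therefore inside this curve in Scenario 1 and outside it in Scenario 2.

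Let $s_i<t<s_j$, with $i,j$ consecutive as above. Then $x(t)\notin\partial\tilde V(t)$. Indeed, in this interval $x$ meets $\Om^0$ only once, at a point of $L$. If it met one of the leaves elsewhere, then by \eqref{leaves} it would stay in $\Om^+$ at all later times, or in $\Om^-$ at all earlier times, which it does not. Thus the winding number of $\partial\tilde V(t)$ about $x(t)$ is constant on $(s_i,s_j)$, and $x(t)$ is on the same side as $L$. The times $s_i,s_j$ are covered by continuity. On a final infinite half-loop, $x(t)\in\tilde W^s(t)\subset\partial\tilde V(t)$.

\emph{The set $\aleph^+$.} For $e=0$ there are no unknowns and $\ell_0^+=\infty$, so $X^+(0)=\{P_s(\tau)\}$. The claims on the diameter and on the side follow from \eqref{close} and property 3.

For compactness, add idle variables $(s_j,\theta_j)$ for $j\notin S$, and let
\[
\mathcal Z\subset\EE^+\times\prod_{j\ge1}\big(I_j\times[\tfrac12,2]\big)
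\]
be the set where $\Phi_j=\Delta_j=0$ whenever $e_j=1$. On the open and closed set $\{e_j=1\}$ the lengths in \eqref{Phi} and \eqref{Delta} are continuous, with values in $(0,\infty]$. This is because, by \eqref{long}, $\ell_j^+\to\infty$ when the next symbol $1$ moves off to infinity. Likewise $\ell_0^+$ is continuous everywhere. So $\mathcal Z$ is compact, and $\aleph^+$ and $X^+(e)$ are continuous images of $\mathcal Z$ and of its fibre over $e$.
\end{proof}

\subsection{Backward time and the estimates on the shifts}

\begin{proof}[Proof of Theorem \ref{past}]
Apply Theorem \ref{future} after the substitution \eqref{rev}. This leaves $\us$ and $K_0$ unchanged, reflects the windows and exchanges the two leaves.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
In cases {\bf b)} and {\bf c)} use the given windows. In case {\bf d)} use the $\bar c$-windows $I_j=[b_{n_{2j}},b_{n_{2j}+1}]$. The gap conditions imply \eqref{gap}, and the bounds on $\alpha_j$ follow from (i).

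In case {\bf a)}, the kernel defining $\MM$ decays exponentially by \eqref{kernel} and \eqref{rev}. As $r\ge2$, $\MM''$ is bounded. So there is $h\in(0,\Lambda^1]$, independent of $j$ and of $(T_j)$, such that $|\MM'|\ge C/2$ on $I_j=[T_{2j}-h,T_{2j}+h]$. These intervals are $(Ch/2)$-windows satisfying \eqref{gap}. By (i) with $q=2$,
\[
\tfrac C2|\alpha_j|\le|\MM(T_{2j}+\alpha_j)|\le c^*\ep.
\]
Backward time is the same, using Theorem \ref{past}.
\end{proof}

\begin{remark}
The matching also gives solutions on the whole line, which are the subject of \cite{CFP2}. Let the inclusions in \eqref{gap} hold for all $j\in\Z$, let $e\in\{0,1\}^{\Z}$ be non-zero, and let $S=\{j\in\Z\mid e_j=1\}$. Drop the fixed time $s_0=\tau$. If $S$ has a least element $j$, put $\ell_j^-=\infty$ and omit $\theta_j$ and $\Phi_j$. The expansions \eqref{Phi} and \eqref{Delta} are unchanged, so we get a solution with the alternative in (i) for every $j\in\Z$.
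\end{remark}

\section{Semi-conjugacy with the shift}\label{s6}

In the setting of Theorem \ref{future}, let $\aleph_0=\aleph^+$ and $\aleph_k=\{x(T_{2k},\tau;\xi)\mid\xi\in\aleph^+\}$ for $k\ge1$. Let $F_k:\aleph_k\to\aleph_{k+1}$ be the map induced by the flow, and let $\varsigma$ be the shift on $\EE^+$. If a point of $\aleph_k$ comes from $\xi\in X^+(e)$, let $\Psi_k$ send it to $\varsigma^k(e)$.

\begin{cor}
The maps $\Psi_k:\aleph_k\to\EE^+$ are well defined, continuous and onto, and $\Psi_{k+1}\circ F_k=\varsigma\circ\Psi_k$. The analogous statement holds in backward time.
\end{cor}

\begin{proof}
By (i), $e_j=1$ if and only if the trajectory comes within $c^*\ep$ of $\ga(0)$ during $[T_{2j-1},T_{2j+1}]$. So $\Psi_k$ is well defined. It is onto because no $X^+(e)$ is empty, and the identity holds by definition. The graph of $\Psi_k$ is a continuous image of the compact set $\mathcal Z$, so $\Psi_k$ is continuous. For backward time use \eqref{rev}.
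\end{proof}

\end{document}
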